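# A short proof of the Burns–Seo theorem on circular distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns and Seo proved that, modulo distributions with values in roots of unity, every circular distribution is a profinite multiple of $\zeta\mapsto 1-\zeta$. We give a short proof of their full theorem, uniform in all primes including $2$. It quotes neither the Iwasawa main conjecture nor any theorem on Euler systems or groups of cyclotomic units. The method is to apply all $\mathbb Z_p$-valued functionals to a distribution and to measure the resulting ideal with one determinant.

## 1. Introduction

Put $\zeta_N=e^{2\pi i/N}$ and let $\tau$ be complex conjugation. A *circular distribution* is a Galois-equivariant map $f:\mu_\infty\setminus\{1\}\to\overline{\mathbb Q}^\times$ such that
$$\prod_{z^a=\zeta}f(z)=f(\zeta)\qquad(a\ge1,\ \zeta\ne1).\tag{1}$$
These maps form a module $\mathcal F^{\rm d}$ over $R=\varprojlim_N\mathbb Z[\operatorname{Gal}(\mathbb Q(\mu_N)/\mathbb Q)]$. Let $\mathcal F^{\rm d}_{\rm tf}$ be its quotient by torsion, and let $\mathcal F^{\rm c}$ be the submodule generated by $\Phi(\zeta)=1-\zeta$. As in [BS], the profinite completion of $R$ is $\widehat R=\prod_p\widehat R^p$, where $\widehat R^p=\varprojlim_N\mathbb Z_p[\operatorname{Gal}(\mathbb Q(\mu_N)/\mathbb Q)]$. We write
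$$f_N=f(\zeta_N),\qquad V_p=\mathbb Z_p\otimes(\overline{\mathbb Q}^\times/\mu_\infty).$$

**Theorem 1** (Burns–Seo [BS, Theorem 1.2]). *There is a canonical commutative diagram of $R$-modules with exact rows*
$$\begin{array}{ccccccccc}
0&\to&\widehat{\mathbb Z}(1)&\xrightarrow{\ \iota\ }&\mathcal F^{\rm d}_{\rm tf}&\xrightarrow{\ \kappa\ }&\widehat R(1+\tau)\\
&&\|&&\uparrow&&\uparrow\\
0&\to&\widehat{\mathbb Z}(1)&\to&\mathcal F^{\rm c}&\to&R(1+\tau)&\to&0
\end{array}$$
*whose vertical maps are the natural ones and are injective. For $t\in\widehat{\mathbb Z}$, the map $\iota$ sends $(\zeta_N^t)_N$ to $w_t:\zeta\mapsto(-\zeta)^t$. The $p$-component of $\kappa(f)$ is the unique element of $\widehat R^p(1+\tau)$ such that*
$$f_N^{1+\tau}=\Phi_N^{\kappa(f)_p}\quad\text{in }V_p\text{ for all }N\text{ divisible by }p.$$

These are the same maps as in [BS, Theorem 4.1 and §6.1].

### Previous work

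The proof in [BS] uses Greither's main conjecture for abelian fields [Gr], and reruns part of its proof under weaker congruence hypotheses. It also uses results of Greither and Kuz'min on units modulo cyclotomic units, the descent theorem of Gold and Kim [GK], Rubin's congruences [R3, §4.8], and earlier results of Seo. It then analyses the annihilators of cyclotomic numbers and of roots of unity, together with their inverse limits.

I know of no other proof of the full theorem. The preprint [BDS] on Coleman's conjecture takes Theorem 1 as an input. The theory of Euler limits in [BBDS] classifies suitable Euler systems over $\mathbb Q$ after inverting $2$, by reduction to divisibilities of main-conjecture type. Sakamoto [Sa] proves a related freeness theorem for odd $p$, assuming Greenberg's conjecture.

### What is new

The theorem is due to Burns and Seo; the contribution here is the proof. We form no inverse limit of unit groups. Instead, in each cyclotomic $p$-tower, we consider the ideal $I$ of the Iwasawa algebra obtained by applying to $\Phi$ all functionals that vanish at the bottom layer. This has three effects.

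1. Functionals extend from each layer to the next, so no control theorem for units is needed. One determinant gives the index of $I$ at every layer (Proposition 9).
2. The same count shows that $I$ contains a monic polynomial, which removes all denominators at the end. Kolyvagin's argument is therefore needed only up to a constant, and in that form it has a short proof (§3). The prime $2$ and primes dividing the degree need no separate treatment.
3. We obtain the exponent relating $f$ to $\Phi$ directly, as a unique element of the Iwasawa algebra. Galois descent and finite-level annihilators do not arise.

Working one prime at a time also reduces the computation of $\ker\kappa$ to a few lines (§5).

Several ideas are borrowed. Section 3 is the method of Thaine [Th] and Kolyvagin [Ko], adapted from [R2] and proved here in full. Functionals on units appear in [R1], and Kraft and Schoof [KS] use a similar dual description for real quadratic fields. Turning a divisibility into an equality by the class number formula is the usual last step of Euler system proofs of the main conjecture. Indeed, Proposition 9 is a form of that conjecture, and we prove it.

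Besides basic algebraic number theory, class field theory and Chebotarev's theorem, we quote four classical results, stated in §4.1. They are Dirichlet's class number formula, Iwasawa's description of class groups in a tower, and the theorems of Ferrero–Washington and Brumer. Nothing from [BS] is used.

## 2. Values of a distribution

Fix $f\in\mathcal F^{\rm d}$, and write $\sigma_q$ for the arithmetic Frobenius at a prime $q$. For $N>1$, equivariance gives $f_N\in\mathbb Q(\mu_N)$, and (1) gives
$$\mathrm N_{\mathbb Q(\mu_{Nq})/\mathbb Q(\mu_N)}(f_{Nq})=\begin{cases}f_N&\text{if }q\mid N,\\ f_N^{1-\sigma_q^{-1}}&\text{if }q\nmid N.\end{cases}\tag{2}$$

**Lemma 2.** *If $N$ is not a prime power, then $f_N$ is a unit. Otherwise it is a unit times a power of $1-\zeta_N$.*

*Proof.* Let $q\mid N$. By (2), $f_N$ is a norm from every $\mathbb Q(\mu_{Nq^j})$. Primes not above $q$ have unbounded residue degree in this tower, so $f_N$ is a unit at all of them. Apply this to each $q\mid N$. ∎

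The next lemma is a special case of the congruences in [R3, §4.8].

**Lemma 3.** *Let $\zeta$ have order $N$ divisible by the prime $p$. Let $\ell\equiv1\pmod N$ be prime, and let $M$ be a power of $p$ dividing $\ell-1$. Then, modulo every prime above $\ell$,*
$$f(\zeta\zeta_\ell)^{(\ell-1)/M}\equiv f(\zeta)^{(\ell-1)/M}.$$

*Proof.* Work modulo a fixed prime of $\mathbb Q(\mu_\infty)$ above $\ell$. For $z$ of order $Np^j$ and $1\ne\eta\in\mu_\ell$, let $\alpha(z)$ be the residue of $f(z\eta)/f(z)$. It is independent of $\eta$, since inertia permutes the $\eta$ transitively. By (1),
$$f(z\eta)^{\ell-1}\equiv f(z^\ell)/f(z)\equiv f(z)^{\ell-1}.$$
So $\alpha(z)\in\mathbb F_\ell^\times$, and applying Frobenius gives $\alpha(z^\ell)=\alpha(z)$.

Again by (1), $\alpha(\zeta)=\prod_{z^{p^j}=\zeta}\alpha(z)$. The map $z\mapsto z^\ell$ permutes these $z$, and every orbit has length equal to the order of $\ell$ modulo $Np^j$. For large $j$ this order is divisible by $M$. Hence $\alpha(\zeta)$ is an $M$-th power in $\mathbb F_\ell^\times$. ∎

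## 3. Kolyvagin's divisibility, up to a constant

Let $N\ge3$ be divisible by $p$, and put $F=\mathbb Q(\mu_N)^+$, $G=\operatorname{Gal}(F/\mathbb Q)$ and $A=\mathbb Z_p[G]$. For a $G$-module $U$ and a homomorphism $\phi:U\to\mathbb Z_p$, put
$$\tilde\phi(x)=\sum_{g\in G}\phi(x^g)g^{-1}.$$
Then $\phi\mapsto\tilde\phi$ is a bijection onto the equivariant homomorphisms $U\to A$. We write the class group $\operatorname{Cl}(F)$ additively.

**Proposition 4.** *Let $a_1,\dots,a_d\in A$ be non-zero-divisors. Suppose that $\theta=(\theta_i):\operatorname{Cl}(F)\to\bigoplus_iA/a_iA$ is an equivariant homomorphism whose cokernel is killed by an integer $c\ge1$. Then, for every $\zeta\in\mu_N$ of order divisible by $p$ and every homomorphism $\phi:F^\times\to\mathbb Z_p$,*
$$2(4c)^d\,\tilde\phi\bigl(f(\zeta)^{1+\tau}\bigr)\in a_1\cdots a_dA.$$

Let $h=\#\operatorname{Cl}(F)$, and fix a power $M$ of $p$ lying in the finite-index ideal $ha_1\cdots a_dA$. An *auxiliary prime* is a prime $\ell\equiv1\pmod{NM}$ together with a primitive root $t_\ell$ modulo $\ell$. For a prime $\mathfrak l\mid\ell$ of $F$ and an $\mathfrak l$-unit $x$, let $\log_{\mathfrak l}x\in\mathbb Z/M$ be the discrete logarithm of $x\bmod\mathfrak l$ to the base $t_\ell$.

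**Lemma 5.** *To each squarefree product $s$ of auxiliary primes one can attach $k_s\in F^\times$, with $k_1=f(\zeta)^{2(1+\tau)}$, so that the following hold.*

*(a) If $s>1$, then $M\mid\operatorname{ord}_{\mathfrak q}k_s$ for all primes $\mathfrak q\nmid s$.*

*(b) If $\ell\equiv1\pmod{NMs}$ and $k_s$ is a unit above $\ell$, then $\operatorname{ord}_{\mathfrak l}k_{s\ell}\equiv-\log_{\mathfrak l}k_s\pmod M$ for all $\mathfrak l\mid\ell$.*

*Proof.* Put $\eta_s=\prod_{\ell\mid s}\zeta_\ell$ and
$$\xi_s=f(\zeta\eta_s)f(\zeta^{-1}\eta_s)\in F(\mu_s).$$
The group $\operatorname{Gal}(F(\mu_s)/F)$ is the product of its inertia groups $\langle\rho_\ell\rangle$, where $\rho_\ell(\zeta_\ell)=\zeta_\ell^{t_\ell}$. Set
$$\mathrm N_\ell=\sum_{i=0}^{\ell-2}\rho_\ell^i,\qquad D_\ell=\sum_{i=0}^{\ell-2}i\rho_\ell^i,\qquad D_s=\prod_{\ell\mid s}D_\ell.$$
We have $(\rho_\ell-1)D_\ell=\ell-1-\mathrm N_\ell$. For $\ell\nmid s$, relation (1) gives $\xi_{s\ell}^{\mathrm N_\ell}=\xi_s^{\sigma_\ell-1}$, and $\sigma_\ell$ fixes $F$. Hence
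$$\xi_{s\ell}^{D_{s\ell}(\rho_\ell-1)}=\xi_{s\ell}^{D_s(\ell-1)}\,\xi_s^{D_s(1-\sigma_\ell)}.\tag{3}$$

By (3) and induction on $s$, for each $g\in\operatorname{Gal}(F(\mu_s)/F)$ there is $y_g\in F(\mu_s)$ with $\xi_s^{D_s(g-1)}=y_g^M$. It is unique up to sign, since $F(\mu_s)\cap\mathbb Q(\mu_{NM})=F$ is real. So $g\mapsto y_g^2$ is a cocycle. Hilbert's Theorem 90 gives $\beta_s\in F(\mu_s)^\times$ with $y_g^2=\beta_s^{g-1}$; we take $\beta_1=1$. Define
$$k_s=\xi_s^{2D_s}\beta_s^{-M}\in F^\times.$$
For $s>1$ the element $\xi_s$ is a unit by Lemma 2, and $F(\mu_s)/F$ is unramified at primes not dividing $s$. This proves (a).

In (b), $\sigma_\ell$ fixes $F(\mu_s)$, so (3) gives
$$\beta_{s\ell}^{\rho_\ell-1}=\xi_{s\ell}^{2D_s(\ell-1)/M}.$$
Reduce this modulo a prime $\mathfrak L\mid\mathfrak l$ of $F(\mu_{s\ell})$. Since $1-\zeta_\ell$ is a uniformizer and $\rho_\ell$ lies in inertia, the left side becomes $t_\ell^{\,b}$, where
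$$b=\operatorname{ord}_{\mathfrak L}\beta_{s\ell}=-\tfrac{\ell-1}{M}\operatorname{ord}_{\mathfrak l}k_{s\ell}.$$
By Lemma 3, the right side becomes
$$\xi_s^{2D_s(\ell-1)/M}=k_s^{(\ell-1)/M}\beta_s^{\ell-1}\equiv k_s^{(\ell-1)/M},$$
as the residue field is $\mathbb F_\ell$. Comparing exponents proves (b). ∎

**Lemma 6.** *Let $N'$ be a multiple of $NM$, let $\psi:F^\times\to\mathbb Z/M$ be a homomorphism, let $W\subset F^\times$ be finite, and let $\mathfrak c\in\operatorname{Cl}(F)$. There are an auxiliary prime $\ell\equiv1\pmod{N'}$ and a prime $\mathfrak l\mid\ell$ in the class $2\mathfrak c$ such that each $x\in W$ is a unit above $\ell$ and satisfies $\log_{\mathfrak l}x=2\psi(x)$.*

*Proof.* Let $H$ be the Hilbert class field of $F$. It is real, and $\mathbb Q(\mu_{N'})/\mathbb Q(\mu_N)$ has no nontrivial unramified subextension. So $H\cap\mathbb Q(\mu_{N'})=F$, and some $g_0\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q(\mu_{N'}))$ acts on $H$ as the Artin symbol of $\mathfrak c$. For $g$ in this Galois group, define $\psi_g:F^\times\to\mathbb Z/M$ by $(x^{1/M})^{g-1}=\zeta_M^{\psi_g(x)}$.

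The field $H'=H(\mu_{N'})$ is abelian over $F$. Suppose that $x\in F^\times$ equals $y^M$ with $y\in H'$. For $\sigma\in\operatorname{Gal}(H'/F)$, the element $y^{\sigma-1}$ is a root of unity, so it is killed by $1+\tau$. Thus $y^{1+\tau}\in F$, and $x^2\in F^{\times M}$.

It follows that $2(\psi-\psi_{g_0})$ kills $F^\times\cap H'^{\times M}$. By Kummer theory it equals $\psi_{g_1}$ for some $g_1$ fixing $H'$. Then $g=g_0^2g_1$ acts on $H$ as $2\mathfrak c$ and has $\psi_g=2\psi$.

Take a finite Galois extension of $\mathbb Q$ containing $H'(W^{1/M})$. By Chebotarev's theorem it has a prime $\mathfrak L$ with Frobenius $g$, lying above an arbitrarily large prime $\ell$. Let $\mathfrak l$ be the prime of $F$ below $\mathfrak L$, and choose $t_\ell$ with $t_\ell^{(\ell-1)/M}\equiv\zeta_M\pmod{\mathfrak L}$. These have the required properties. ∎

*Proof of Proposition 4.* Choose classes $\mathfrak c_i$ with $\theta_i(\mathfrak c_i)=c$ and $\theta_j(\mathfrak c_i)=0$ for $j\ne i$. Starting from $s_0=1$ and $\phi_0=\phi$, we construct integers $s_i=s_{i-1}\ell_i$ and homomorphisms $\phi_i:F^\times\to\mathbb Z_p$ for $1\le i\le d$.

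By Lemma 6, choose $\ell_i\equiv1\pmod{NMs_{i-1}}$ and $\mathfrak l_i\mid\ell_i$ in the class $2\mathfrak c_i$, with $\log_{\mathfrak l_i}\equiv-2\phi_{i-1}$ on the conjugates of $k_{s_{i-1}}$. Put $v=\operatorname{ord}_{\mathfrak l_i}$. Lemma 5(b) gives
$$\tilde v(k_{s_i})\equiv2\tilde\phi_{i-1}(k_{s_{i-1}})\pmod{MA}.$$

Let $U$ be the group of $s_i$-units of $F$, and let $x\in U$. The part of the divisor of $x$ above $\ell_i$ is $\tilde v(x)\mathfrak l_i$, and $\theta_i$ kills the classes of primes above $s_{i-1}$. Applying $\theta_i$ to this principal divisor gives $2c\,\tilde v(x)\in a_iA$. So $2c\,\tilde v/a_i$ is an equivariant map $U\to A$. Since $F^\times/U$ is free abelian, this map is the restriction of $\tilde\phi_i$ for some $\phi_i:F^\times\to\mathbb Z_p$.

By Lemma 5(a), $k_{s_i}^h\in UF^{\times M}$. Therefore
$$h\,a_i\tilde\phi_i(k_{s_i})\equiv2ch\,\tilde v(k_{s_i})\equiv4ch\,\tilde\phi_{i-1}(k_{s_{i-1}})\pmod{MA}.$$
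Combining these congruences gives
$$h(4c)^d\tilde\phi(k_1)\in ha_1\cdots a_dA+MA=ha_1\cdots a_dA.$$
Now cancel $h$. ∎

## 4. One cyclotomic tower

### 4.1. Notation and quoted results

Fix a prime $p$ and an integer $m\ge1$ prime to $p$. Put
$$N_n=mp^{n_0+n},\quad K_n=\mathbb Q(\mu_{N_n}),\quad F_n=K_n^+,\quad G_n=\operatorname{Gal}(F_n/\mathbb Q),\quad A_n=\mathbb Z_p[G_n],$$
and $F_\infty=\bigcup_nF_n$. We take $n_0\ge2$ so large that the primes above $m$ are inert in $F_\infty/F_0$; this is possible because their decomposition groups are open. The primes above $p$ are totally ramified in $F_\infty/F_0$.

Let $\gamma$ be a topological generator of $\operatorname{Gal}(F_\infty/F_0)\cong\mathbb Z_p$, and put
$$\Lambda=\varprojlim A_n,\qquad\Lambda'=\Lambda[1/p],\qquad T=\gamma-1,\qquad\nu_n=1+\gamma+\dots+\gamma^{p^n-1}.$$
Then $\Lambda$ is free of finite rank over $\mathbb Z_p[[T]]$, and $A_n=\Lambda/T\nu_n\Lambda$. The group $\operatorname{Gal}(F_\infty/\mathbb Q)$ is the product of a finite group and $\mathbb Z_p$. By Weierstrass preparation, $\Lambda'$ is therefore a finite product of principal ideal domains. All dimensions below are over $\mathbb Q_p$.

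Let $h_n$ and $\mathrm{Reg}_n$ be the class number and regulator of $F_n$. Let $C_n$ be the $p$-part of its class group, and put $X=\varprojlim C_n$. We quote the following results.

**(A) Dirichlet** ([W, Chapter 4], [Ta, III §5]). We have $\prod_{\chi\ne1}L'(0,\chi)=h_n\mathrm{Reg}_n$, where $\chi$ runs over the characters of $G_n$, viewed as primitive Dirichlet characters. For $\chi\ne1$,
$$\sum_{g\in G_n}\chi(g)\log|1-\zeta_{N_n}^g|=-L'(0,\chi)\prod_{q\mid N_n}(1-\chi(q)).$$

**(B) Iwasawa** [W, §13.3]. We have $C_n=X/\nu_nY$, where $Y=\ker(X\to C_0)$. If $Z$ is a finitely generated $\mathbb Z_p[[T]]$-module with every $Z/\nu_nZ$ finite, then
$$\operatorname{ord}_p\#(Z/\nu_nZ)=\mu p^n+\lambda n+O(1).$$
Here $\lambda=\dim Z[1/p]$, and $\mu=0$ if and only if $Z$ is finitely generated over $\mathbb Z_p$.

**(C) Ferrero–Washington** [W, Theorem 7.15]. The module $X$ is finitely generated over $\mathbb Z_p$. Hence $\operatorname{ord}_ph_n=\lambda_Xn+O(1)$, where $\lambda_X=\dim X[1/p]$.

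**(D) Brumer** [W, §5.5 and Theorem 13.4]. The real abelian field $F_0$ has only one $\mathbb Z_p$-extension. Hence $X/TX$ is finite, since it is the Galois group over $F_\infty$ of an abelian extension of $F_0$.

### 4.2. Functionals

Put $\varpi_n=1-\zeta_{p^{n_0+n}}$. Its divisor in $K_n$ is $\sum_{\mathfrak p\mid p}\mathfrak p$. Let $E_n$ be the group generated by $\varpi_n$ and the units of $K_n$, *modulo roots of unity*. Complex conjugation acts trivially on $E_n$, so $E_n$ is a $G_n$-module. We have $E_n\subset E_{n+1}$, and we put $E=\bigcup_nE_n$.

Let $Q_n\in\{1,2\}$ be the index of the real units among all units of $K_n$, both taken modulo roots of unity.

**Lemma 7.** *(a) The map $\operatorname{Log}_n(x)=\sum_{g\in G_n}\log|x^g|\,g^{-1}$ embeds $E_n$ as a full lattice in $\mathbb R[G_n]$. Its covolume relative to $\mathbb Z[G_n]$ is $\mathrm{Reg}_n/Q_n$ times a constant independent of $n$. In particular, $\mathbb Q\otimes E_n\cong\mathbb Q[G_n]$.*

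*(b) Every homomorphism $E_n\to\mathbb Z_p$ extends to $K_n^\times/\mu(K_n)$, and also to $E$.*

*Proof.* (a) The coefficients of $\operatorname{Log}_n(x)$ sum to $0$ when $x$ is a unit, and to $\frac12[\mathbb Q(\mu_m):\mathbb Q]\log p$ when $x=\varpi_n$. The claim follows from the unit theorem and the definition of the regulator.

(b) The quotient of $K_n^\times/\mu(K_n)$ by $E_n$ embeds in the group of divisors modulo $\mathbb Z\sum_{\mathfrak p\mid p}\mathfrak p$. It is therefore free, which gives the first extension.

For the second, it suffices to show that $E_{n+1}/E_n$ is torsion-free. Let $\sigma$ generate $\operatorname{Gal}(K_{n+1}/K_n)$, and let $x$ represent an element of $E_{n+1}$ with a positive power in $E_n$. Then $x^{\sigma-1}$ is a root of unity of norm $1$. Since $n_0\ge2$, the norm maps $\mu(K_{n+1})$ onto $\mu(K_n)$, with kernel $\mu_p=\mu(K_{n+1})^{\sigma-1}$. After multiplying $x$ by a root of unity, we may thus assume $x\in K_n$. Its divisor is then a multiple of $\sum_{\mathfrak p\mid p}\mathfrak p$, so it represents an element of $E_n$. ∎

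Let $m'\mid m$. By Lemma 2 and (2), the elements $f_{m'p^{n_0+n}}$ lie in $E_n$ and are norm-compatible. Each $\phi\in\operatorname{Hom}(E,\mathbb Z_p)$ therefore gives an element
$$\langle\phi,f\rangle_{m'}=\Bigl(\sum_{g\in G_n}\phi\bigl(f_{m'p^{n_0+n}}^{\,g}\bigr)g^{-1}\Bigr)_n\in\Lambda.$$
We omit the subscript when $m'=m$. The group $\operatorname{Hom}(E,\mathbb Z_p)=\varprojlim\operatorname{Hom}(E_n,\mathbb Z_p)$ is a $\Lambda$-module via $(g\phi)(x)=\phi(x^g)$, and the pairing is $\Lambda$-linear in $\phi$. Hence
$$I=\{\langle\phi,\Phi\rangle:\ \phi(E_0)=0\}$$
is an ideal of $\Lambda$. It is contained in $T\Lambda=\ker(\Lambda\to A_0)$.

### 4.3. A common divisor for all distributions

Write $X[1/p]\cong\bigoplus_{i=1}^d\Lambda'/a_i\Lambda'$ with $a_i\in\Lambda$, and put $a=a_1\cdots a_d$.

For a prime $q\mid m$, let $e_q\in\Lambda'$ be the idempotent of its finite inertia group, and let $\sigma_q$ be any Frobenius element. Put
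$$P=\prod_{q\mid m}(1-e_q\sigma_q^{-1}).$$
The ring $\Lambda'/(1-e_q\sigma_q^{-1})$ is the group algebra of $\operatorname{Gal}(F_\infty/\mathbb Q)$ modulo the decomposition group of $q$. Its dimension is the number $\lambda_q$ of primes of $F_0$ above $q$. Thus $Pa$ is a non-zero-divisor, and
$$\dim\Lambda'/Pa\Lambda'=\lambda_X+\lambda_P,\qquad\text{where }\lambda_P=\sum_{q\mid m}\lambda_q.\tag{4}$$

**Proposition 8.** *If $f\in\mathcal F^{\rm d}$ and $\phi(E_0)=0$, then $\langle\phi,f\rangle\in TPa\Lambda'$.*

*Proof.* Clearing denominators gives a $\Lambda$-linear map $\theta:X\to\bigoplus_i\Lambda/a_i\Lambda$ that becomes an isomorphism after inverting $p$. Multiply $\theta$ by $\#(X/TX)$, which is finite by (D). Then $\theta(Y)$ consists of multiples of $T$. By (B), $\theta$ now induces maps
$$C_n\to\bigoplus_iA_n/a_iA_n$$
whose cokernels are killed by an integer $c\ge1$ independent of $n$. In particular, each $A_n/a_iA_n$ is finite, so $a_i$ is a non-zero-divisor in $A_n$. The case $n=0$ shows that $a\Lambda'+T\Lambda'=\Lambda'$.

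Let $m'\mid m$. By Lemma 7(b), we may extend $\phi|_{E_n}$ to $K_n^\times$ and apply Proposition 4 to $F_n$. Since $1+\tau$ acts on $E_n$ as $2$, we obtain
$$4(4c)^d\langle\phi,f\rangle_{m'}\in a\Lambda+T\nu_n\Lambda\qquad\text{for all }n.$$
The ideal $a\Lambda$ is closed, so $\langle\phi,f\rangle_{m'}\in a\Lambda'$. This element also lies in $T\Lambda$, because $\phi(E_0)=0$. Hence it lies in $Ta\Lambda'$.

Now fix one of the principal ideal domains that make up $\Lambda'$. In it, each $e_q$ is $0$ or $1$. Let $m'$ be the largest divisor of $m$ prime to all $q$ with $e_q=1$. The group $J=\operatorname{Gal}(K_n/\mathbb Q(\mu_{m'p^{n_0+n}}))$ is the product of the inertia groups at those $q$. It is independent of $n$ and acts trivially on our factor. In this factor, (2) therefore gives
$$\#J\cdot\langle\phi,f\rangle=P\,\langle\phi,f\rangle_{m'}.$$
So $TPa$ divides $\langle\phi,f\rangle$ in every factor. ∎

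### 4.4. The divisor is attained by $\Phi$

**Proposition 9.** *We have $I\Lambda'=TPa\Lambda'$, and $I$ contains a monic polynomial in $\mathbb Z_p[T]$.*

*Proof.* Put $Z=T\Lambda/I$, and consider
$$j_n:\mathbb Z[G_n]/(\nu_n)\longrightarrow E_n/E_0,\qquad x\longmapsto(1-\zeta_{N_n})^x.$$
By Lemma 7 and its proof, both sides are free abelian groups of rank $\#G_n-\#G_0$.

Apply $\operatorname{Hom}(-,\mathbb Z_p)$. The map $\psi\mapsto\sum_g\psi(g)g^{-1}$ identifies the dual of the source with $\{x\in A_n:\nu_nx=0\}=TA_n$. Every functional on $E_n/E_0$ extends to $E/E_0$, so the image of the dual of $j_n$ is exactly the image of $I$ in $A_n$. Its cokernel is therefore
$$T\Lambda/(I+T\nu_n\Lambda)=Z/\nu_nZ.\tag{5}$$

We compute $\det j_n$. On $E_0$ we have $\operatorname{Log}_n=\nu_n\operatorname{Log}_0$, and multiplication by $\nu_n$ identifies $\mathbb Z[G_0]$ with $\nu_n\mathbb Z[G_n]$. By Lemma 7(a), $\operatorname{Log}_n$ thus embeds $E_n/E_0$ in $\mathbb R[G_n]/(\nu_n)$ with covolume
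$$\frac{\mathrm{Reg}_n/Q_n}{\mathrm{Reg}_0/Q_0}.$$

The composite $\operatorname{Log}_n\circ j_n$ is multiplication by $\operatorname{Log}_n(1-\zeta_{N_n})$. Its eigenvalues are the sums in (A) for the characters with $\chi(\gamma)\ne1$. These characters are ramified at $p$. So the determinant of the composite has absolute value
$$\frac{h_n\mathrm{Reg}_n}{h_0\mathrm{Reg}_0}\prod_{q\mid m}\ \prod_{\chi(\gamma)\ne1}|1-\chi(q)|.$$
If $q\mid m$ has residue degree $k$ in $F_0$, then by the choice of $n_0$,
$$\prod_{\chi(\gamma)\ne1}(1-\chi(q)x)=\Bigl(\frac{1-x^{kp^n}}{1-x^k}\Bigr)^{\lambda_q}.$$
This polynomial takes the value $p^{n\lambda_q}$ at $x=1$. Dividing by the covolume, we find
$$|\det j_n|=\frac{Q_nh_n}{Q_0h_0}\,p^{n\lambda_P}.$$

By (5) and (C), each $Z/\nu_nZ$ is finite and
$$\operatorname{ord}_p\#(Z/\nu_nZ)=(\lambda_X+\lambda_P)n+O(1).$$
By (B), $Z$ is finitely generated over $\mathbb Z_p$, of rank $\lambda_X+\lambda_P$. Some monic polynomial $b(T)$ therefore kills $Z$, and then $Tb(T)\in I$.

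Finally, Proposition 8 gives $I\Lambda'\subset TPa\Lambda'\subset T\Lambda'$. Both of the smaller ideals have codimension $\lambda_X+\lambda_P$ in $T\Lambda'$: the first by the rank of $Z$, and the second by (4). So they are equal. ∎

**Proposition 10.** *For each $f\in\mathcal F^{\rm d}$ there is $r\in\Lambda$ such that $f_{mp^j}=\Phi_{mp^j}^{\,r}$ in $V_p$ for all $j\ge1$. No nonzero element of $\Lambda$ kills all the $\Phi_{mp^j}$, so $r$ is unique.*

*Proof.* By Proposition 9, choose $\phi_1,\phi_2$ vanishing on $E_0$ such that $b_1=\langle\phi_1,\Phi\rangle$ generates $TPa\Lambda'$ and $b_2=\langle\phi_2,\Phi\rangle$ is a monic polynomial in $T$. Both are non-zero-divisors. By Proposition 8,
$$r=\langle\phi_1,f\rangle/b_1\in\Lambda'.$$

Each $\mathbb Q\otimes E_n$ is a cyclic $\mathbb Q[G_n]$-module. Hence, for every $\phi\in\operatorname{Hom}(E,\mathbb Z_p)$,
$$\langle\phi,f\rangle\langle\phi_1,\Phi\rangle=\langle\phi_1,f\rangle\langle\phi,\Phi\rangle,\qquad\text{that is,}\qquad\langle\phi,f\rangle=r\langle\phi,\Phi\rangle.$$
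Taking $\phi=\phi_2$ gives $rb_2\in\Lambda$. But $b_2$ is a non-zero-divisor on the free $\mathbb F_p[[T]]$-module $\Lambda/p\Lambda$. So $r\in\Lambda$.

By Lemma 7(b), every functional on $\mathbb Z_p\otimes E_n$ now kills $f_{N_n}\Phi_{N_n}^{-r}$, so this element is trivial. The cases $j<n_0$ follow by taking norms. Lastly, an element of $\Lambda$ that kills all the $\Phi_{mp^j}$ also kills $b_2$, and so is zero. ∎

## 5. Proof of Theorem 1

**The map $\kappa$.** Fix $f$ and $p$, and write $r_m\in\Lambda_m$ for the element given by Proposition 10. Let $q\ne p$ be prime, and let $\bar r$ be the image of $r_{mq}$ in $\Lambda_m$. Put $\epsilon=1$ if $q\mid m$, and $\epsilon=1-\sigma_q^{-1}$ otherwise. By (2), $\epsilon(\bar r-r_m)$ kills all the $\Phi_{mp^j}$, so it is zero. Since $\sigma_q$ has infinite order, $\epsilon$ is a non-zero-divisor. Thus $\bar r=r_m$.

The $r_m$ therefore define an element $r^{(p)}$ of $\varprojlim_m\Lambda_m=\widehat R^p/(1-\tau)$. It is the unique element with $f_N=\Phi_N^{r^{(p)}}$ in $V_p$ for all $N$ divisible by $p$.

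The group $\operatorname{Gal}(\mathbb Q(\mu_\infty)/\mathbb Q)$ is the direct product of $\langle\tau\rangle$ and the subgroup fixing $\sqrt{-1}$. Hence $R$ is a group ring $R'[\langle\tau\rangle]$ over a subring $R'$, and likewise for $\widehat R^p$. In both rings, the annihilator of $1+\tau$ is thus generated by $1-\tau$. In particular, multiplication by $1+\tau$ identifies $\widehat R^p/(1-\tau)$ with $\widehat R^p(1+\tau)$. Define
$$\kappa(f)=\bigl(r^{(p)}(1+\tau)\bigr)_p.$$
Since $V_p$ is torsion-free, $\kappa(f)$ has the characterization stated in the theorem. By uniqueness, $\kappa$ is $R$-linear and $\kappa(\Phi)=1+\tau$. Also, $\kappa(f)=0$ if and only if every value of $f$ is a root of unity. In particular, $\kappa$ factors through $\mathcal F^{\rm d}_{\rm tf}$.

**The lower row.** We have $w_1=\Phi^{1-\tau}$, so each $w_t=w_1^t$ is a distribution. The map $(\zeta_N^t)_N\mapsto w_t$ is injective and $R$-linear, and $\kappa(w_t)=0$.

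We check that $w_t\in\mathcal F^{\rm c}$. For $k\ge2$, let $u_k\in\widehat{\mathbb Z}^\times$ have component $1+k!$ at the primes $q\le k$, and component $2$ at the other primes. Then $u_k-1$ generates the ideal $k!\,\widehat{\mathbb Z}$. By successive approximation,
$$t=c_1+\sum_{k\ge2}c_k(u_k-1)\qquad\text{with }c_k\in\mathbb Z.$$
Let $[u_k]$ be the automorphism $\zeta\mapsto\zeta^{u_k}$. The sum $r=c_1+\sum_kc_k([u_k]-1)$ is finite at each level $N$, so it defines an element of $R$. It acts on $\mu_\infty$ as $t$. Hence $w_t=\Phi^{(1-\tau)r}\in\mathcal F^{\rm c}$.

For any $r\in R$ we have $\kappa(\Phi^r)=r(1+\tau)$. If this is zero, then $r\in(1-\tau)R$, so $\Phi^r=w_t$ for some $t$. This proves that the lower row is exact. Its outer terms are torsion-free, so $\mathcal F^{\rm c}$ is torsion-free and embeds in $\mathcal F^{\rm d}_{\rm tf}$.

**The upper row.** It remains to show that a distribution $f$ with values in roots of unity equals some $w_t$ modulo torsion.

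Fix $p$, and let $m$ be prime to $p$. For $j\ge2$, the $p$-primary part of $w_1(\zeta_{mp^j})$ generates $\mu_{p^j}$, which is the group of all $p$-power roots of unity in $\mathbb Q(\mu_{mp^j})$. Both $f$ and $w_1$ are norm-compatible in $j$. So there is a unique $t_{p,m}\in\mathbb Z_p$ such that, for all $j\ge1$, the $p$-primary part of $f_{mp^j}$ is the $t_{p,m}$-th power of that of $w_1(\zeta_{mp^j})$.

For a prime $q\ne p$, relation (2) shows that $t_{p,mq}-t_{p,m}$ is killed by $1$ or by $1-q^{-1}$. In either case it is zero. So $t_p=t_{p,m}$ is independent of $m$.

Put $t=(t_p)_p$ and $\delta=f/w_t$. For every $N>1$, the value $\delta_N$ is a root of unity of order prime to $N$. It lies in $\mathbb Q(\mu_N)$, so its order also divides $2N$. Hence $\delta^2=1$, and $f=w_t$ in $\mathcal F^{\rm d}_{\rm tf}$. ∎
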